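\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}[theorem]{Statement}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\WCG}{\mathsf{WCG}}
\newcommand{\Lim}{\mathrm{Lim}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gen}{Gen}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
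\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathscr H}
\newcommand{\V}{\mathbf V}
\newcommand{\sub}{\subseteq}
\newcommand{\res}{\restriction}

\begin{document}

\title[Fragments of $\PFA(\omega_1)$ and the continuum]
{Fragments of the proper forcing axiom for $\aleph_1$-sized posets,
the failure of $\mho_2$, and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asper\'o and Golshani have asserted that the Proper Forcing Axiom for posets
of size $\aleph_1$ is consistent with an arbitrarily large continuum. We show
that the forcing they define collapses $\omega_1$. We do not prove their
statement in full. We give instead a short construction, with no elementary
submodels in its conditions, which proves the statement for two subclasses of
the proper posets of size $\aleph_1$. The second class yields a model of
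$\MA_{\aleph_1}$, with the continuum as large as we wish, in which Moore's
principle $\mho_2$ fails.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Martin's Axiom puts no upper bound on the continuum, whereas the Proper
Forcing Axiom implies $2^{\aleph_0}=\aleph_2$. Between $\MA_{\aleph_1}$ and
$\PFA$ lies $\PFA(\omega_1)$, the forcing axiom for proper posets of size at
most $\aleph_1$. For a class $\Gamma$ of posets, let $\FA(\Gamma)_{<\kappa}$
say that any family of fewer than $\kappa$ dense subsets of a member of
$\Gamma$ is met by a filter. We write $\PFA(\omega_1)_{<\kappa}$ when
$\Gamma$ consists of all proper posets of size at most $\aleph_1$. A poset is
\emph{$\aleph_2$-Knaster} if every $\omega_2$-sequence of conditions has a
pairwise compatible subsequence of length $\omega_2$.

The following is Theorem 0.1 of Asper\'o--Golshani \cite{AG}.

\begin{statement}\label{AGthm}
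If $\GCH$ holds and $\kappa\geq\aleph_2$ is regular, then some proper
$\aleph_2$-Knaster poset forces $2^{\aleph_0}=2^{\aleph_1}=\kappa$ and
$\PFA(\omega_1)_{<\kappa}$.
\end{statement}

The case $\kappa=\aleph_2$ goes back to Shelah \cite{Sh}. Our aim was a
simpler proof of Statement \ref{AGthm}, and \emph{we fall short of that aim:
for $\kappa\geq\aleph_3$ we neither prove nor refute the statement}. We find,
however, that the argument we set out to simplify is not correct.

\begin{proposition}\label{collapse}
Over any model of $\GCH$, and for any regular $\kappa\geq\aleph_2$, the
forcing defined in \cite[Section 1]{AG} collapses $\omega_1$.
\end{proposition}

We know of no other proof of Statement \ref{AGthm}. What we can prove is its
restriction to two classes of posets, which we now describe.

A \emph{poset on $\omega_1$} is a poset whose conditions are countable
ordinals and whose weakest condition is $0$. A set of conditions is
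\emph{open} if it is closed under extensions. $\Lim$ denotes the set of
nonzero countable limit ordinals.

\begin{definition}
A \emph{marking} of a poset $\bbQ$ on $\omega_1$ is a sequence
$\langle Q_\delta:\delta<\omega_1\rangle$ of open subsets of $\bbQ$ such that,
for every nonempty finite $s\sub\omega_1$, every condition $\nu<\min s$ has
an extension in $\bigcap_{\delta\in s}Q_\delta$. Given a marking and a dense
$D\sub\bbQ$, let $\Gen(D)$ be the set of $\delta<\omega_1$ such that every
member of $Q_\delta$ is compatible with a member of $D\cap\delta$.

$\bbQ$ is \emph{uniformly proper} if it has a marking for which $\Gen(D)$
contains a club whenever $D$ is dense.
\end{definition}

Thus, a uniformly proper poset is a proper poset in which the generic
conditions for a model $N$ can be chosen from knowledge of
$\delta_N=N\cap\omega_1$ alone. In our second class the choice may also depend
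on an ultrafilter on $\delta_N$.

\begin{definition}
An \emph{ultrafilter sequence} is a sequence
$\vec U=\langle U_\delta:\delta\in\Lim\rangle$, where $U_\delta$ is an
ultrafilter on $\delta$ all of whose members are cofinal in $\delta$. A poset
$\bbQ$ on $\omega_1$ is \emph{ultrafilter-proper} if it is proper and, for
every ultrafilter sequence $\vec U$, it has a marking with the following
properties.
\begin{enumerate}
\item[(U1)] For every dense $D$ there is a club $C$ such that
$\delta\in\Gen(D)$ whenever $\delta\in C\cap\Lim$ and
$C\cap\delta\in U_\delta$.
\item[(U2)] If $\delta\in\Lim$ and $\nu\in Q_\delta$, then $\nu$ has an
extension in $Q_\varepsilon$ for $U_\delta$-almost all $\varepsilon<\delta$.
\end{enumerate}
\end{definition}

Every c.c.c.\ poset on $\omega_1$ is in both classes, as witnessed by
$Q_\delta=\bbQ$. Our two theorems are the following.

\begin{theorem}\label{thm1}
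Assume $\GCH$ and let $\kappa\geq\aleph_2$ be regular. Then some proper
$\aleph_2$-Knaster poset forces
\begin{enumerate}
\item $2^{\aleph_0}=2^{\aleph_1}=\kappa$, and
\item $\FA(\text{uniformly proper})_{<\kappa}$.
\end{enumerate}
In particular, it forces $\MA_{\aleph_1}$ and the failure of weak Club
Guessing.
\end{theorem}

\begin{theorem}\label{thm2}
Assume $\GCH$ and let $\kappa\geq\aleph_2$ be regular. Then some proper
$\aleph_2$-Knaster poset forces
\begin{enumerate}
\item $2^{\aleph_0}=2^{\aleph_1}=\kappa$, and
\item $\FA(\text{ultrafilter-proper})_{<\kappa}$.
\end{enumerate}
In particular, it forces $\MA_{\aleph_1}$ and $\lnot\mho_2$.
\end{theorem}

Weak Club Guessing ($\WCG$) asserts the existence of a ladder system on
$\omega_1$ such that each club meets one of the ladders in an infinite set.
$\lnot\mho_2$ says that, given continuous functions $f_\delta:\delta\to2$ for
$\delta\in\Lim$, there is a club $C\sub\Lim$ such that $f_\delta$ is constant
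on a tail of $C\cap\delta$ for every $\delta\in C$.

The closest earlier work is that of Asper\'o and Mota \cite{AM1,AM2}.
Uniformly proper posets have the $\aleph_{1.5}$-c.c.\ of \cite{AM2}, so the
consistency result in Theorem \ref{thm1} is theirs, and we contribute only a
shorter proof. Theorem \ref{thm2} reaches a consequence of $\PFA(\omega_1)$,
namely $\lnot\mho_2$, which is singled out in \cite{AM1} as apparently beyond
the methods of that paper. The consistency of the stronger principle Measuring
with a large continuum has been asserted in \cite{AM3}, which was retracted, in
\cite{AG}, and in the preprint \cite{GS}, which we have not checked. We use no
result from any of these papers in proving the two theorems.

The idea of a finite working part, constrained to be generic at the coordinates
named by a side condition, comes from \cite{AM1}. Here the side condition
consists of finitely many countable sets of coordinates, and a bound on their
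order types does the work of the symmetric systems of models. Mixing finite and
countable supports, and relativizing properness to a normal filter, are ideas
of Shelah (see \cite{Sh}, and \cite{GS} for mixed supports). The posets in
Subsection \ref{applications} are versions of Baumgartner's forcing for adding
a club \cite{B}, and are analyzed by reflecting into open sets, as in Moore
\cite{M} and Miyamoto--Yorioka \cite{MY}.

In view of Proposition \ref{collapse}, the following should be asked again.

\begin{question}
Is $\PFA(\omega_1)$ consistent with $2^{\aleph_0}>\aleph_2$?
\end{question}

Section \ref{sec1} contains the iteration and the proof of Theorem
\ref{thm1}. In Section \ref{sec2} we add ultrafilters to the construction,
prove Theorem \ref{thm2}, and derive $\lnot\WCG$ and $\lnot\mho_2$ from the
respective axioms. Proposition \ref{collapse} is proved in Section
\ref{sec3}, which can be read on its own. We assume only the basic theory of
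proper forcing, and we write $q\leq p$ when $q$ is the stronger condition.

\section{A model of $\FA(\text{uniformly proper})_{<2^{\aleph_0}}$ with
$2^{\aleph_0}$ large}\label{sec1}

Let $\V_0$ be a model of $\GCH$, let $\kappa\geq\aleph_2$ be regular, and let
$\chi$ be a sufficiently large regular cardinal. Our forcing will have the
form $\bbA\ast\dot\bbP_\kappa$.

\subsection{The preparation}

A condition in $\bbA$ is a function $\delta\mapsto(\ell_\delta,h_\delta)$
defined on a countable initial segment of $\Lim$, where $\ell_\delta$ is a
cofinal subset of $\delta$ of order type $\omega$ and $h_\delta$ is a
countable additively indecomposable ordinal. The order is end-extension. This
poset is $\sigma$-closed and has size $\aleph_1$, so it preserves $\GCH$. Let
$g$ be $\bbA$-generic and work in $\V=\V_0[g]$. The ladders $\ell_\delta$ will
matter only in Section \ref{sec2}.

Put $h_\delta=1$ for $\delta\notin\Lim$. A set $a\sub\kappa$ is
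\emph{$\delta$-small} if $\otp(a)<h_\delta$. By indecomposability, the union
of two $\delta$-small sets is $\delta$-small. A \emph{filtration} is a
continuous $\sub$-increasing sequence
$\vec Z=\langle Z_\delta:\delta<\omega_1\rangle\in\V$ of countable subsets of
$\kappa$. For a filtration $\vec Z$ and for $S\sub\omega_1$, let
\begin{align*}
S(\vec Z)&=\{\delta<\omega_1: Z_\delta\text{ is $\delta$-small}\},\\
S^*&=\{\delta\in\Lim:\ell_\delta\setminus S\text{ is finite}\}.
\end{align*}
For $\xi\leq\omega_2$ let $\cF_\xi$ be the (possibly improper) normal filter
generated by the sets $S(\vec Z)$ and the sets $S^*$ for
$S\in\bigcup_{\zeta<\xi}\cF_\zeta$. So a set is in $\cF_\xi$ if and only if it
contains the intersection of a club with a diagonal intersection of
generators. Let $\cF=\cF_{\omega_2}$. Each member of $\cF$ needs only
$\aleph_1$ generators, and hence lies in some $\cF_\xi$ with $\xi<\omega_2$.
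Therefore $S\in\cF$ implies $S^*\in\cF$.

A countable $N\prec\cH(\chi)$ with $\kappa,g\in N$ is \emph{good} if
$N\cap\kappa$ is $\delta_N$-small and $\delta_N\in S$ for all $S\in\cF\cap N$.

\begin{lemma}\label{prep}
$\cF$ is a proper filter. Moreover, in $\V_0$, if $N_0\prec\cH(\chi)$ is
countable, $\kappa\in N_0$, and $a\in\bbA\cap N_0$, then some
$(N_0,\bbA)$-generic extension of $a$ forces $N_0[g]$ to be good.
\end{lemma}

\begin{proof}
We show by induction on $\xi\leq\omega_2$ that $\cF_\xi$ is forced to be
proper. Let $N_0$ and $a$ be as above, with $\xi\in N_0$, and let
$\delta=\delta_{N_0}$. Let $a'$ be the union of a decreasing sequence in
$\bbA\cap N_0$ which starts with $a$ and meets all dense sets in $N_0$. Then
$\dom(a')=\Lim\cap\delta$. For each name $\dot S\in N_0$ for a subset of
$\omega_1$, the condition $a'$ decides $\dot S\cap\delta$ and decides whether
$\dot S\in\bigcup_{\zeta<\xi}\cF_\zeta$.

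By the induction hypothesis and elementarity, the sets $\dot S\cap\delta$ for
which the answer is positive form a countable family whose finite
intersections are cofinal in $\delta$. Extend $a'$ by choosing $\ell_\delta$
almost contained in each of these sets, and $h_\delta>\otp(N_0\cap\kappa)$.

Suppose $g$ contains the resulting condition, and let $N=N_0[g]$. Every
filtration $\vec Z\in N$ satisfies $Z_\delta\sub N\cap\kappa=N_0\cap\kappa$.
Hence $\delta$ belongs to every generator of $\cF_\xi$ lying in $N$, and so to
every member of $\cF_\xi\cap N$. In particular $\emptyset\notin\cF_\xi$. As
$a$ was arbitrary, this completes the induction. The case $\xi=\omega_2$ gives
the second assertion.
\end{proof}

\begin{remark}\label{chain}
Let $\langle N_\delta:\delta<\omega_1\rangle$ be a continuous $\in$-chain of
countable elementary submodels of $\cH(\chi)$ containing $\kappa$ and $g$. The
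set of $\delta$ such that $N_\delta$ is good and $\delta_{N_\delta}=\delta$
belongs to $\cF$. This follows from normality and the fact that
$\langle N_\delta\cap\kappa:\delta<\omega_1\rangle$ is a filtration.
\end{remark}

\subsection{The iteration}

In $\V$ we define posets $\bbP_\alpha$, for $\alpha\leq\kappa$, from
$\bbP_\gamma$-names $\dot\bbQ_\gamma$ and
$\langle\dot Q_{\gamma,\delta}:\delta<\omega_1\rangle$, for $\gamma<\kappa$,
for a poset on $\omega_1$ and a marking of it. These names will be chosen in
Subsection \ref{bookkeeping}.

A \emph{side condition on $\alpha$} is a function $A$ with domain $\omega_1$
such that each $A(\delta)$ is a $\delta$-small subset of $\alpha$, and
$A(\delta)=\emptyset$ for all but finitely many $\delta$. Unions and
inclusions of side conditions are understood pointwise. A condition in
$\bbP_\alpha$ is a pair $p=(F_p,A_p)$ such that:
\begin{enumerate}
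\item $F_p$ is a finite partial function from $\alpha$ to $\omega_1$;
\item $A_p$ is a side condition on $\alpha$;
\item if $\gamma\in\dom(F_p)$, then $p\res\gamma$ is in $\bbP_\gamma$ and
forces that $F_p(\gamma)\in\dot\bbQ_\gamma$, and that
$F_p(\gamma)\in\dot Q_{\gamma,\delta}$ for every $\delta$ with
$\gamma\in A_p(\delta)$.
\end{enumerate}
Here $p\res\gamma=(F_p\res\gamma,\langle A_p(\delta)\cap\gamma:
\delta<\omega_1\rangle)$. We let $q\leq p$ if $A_p\sub A_q$,
$\dom(F_p)\sub\dom(F_q)$, and $q\res\gamma$ forces that $F_q(\gamma)$ extends
$F_p(\gamma)$ for every $\gamma\in\dom(F_p)$.

If $\beta\leq\alpha$, $p\in\bbP_\alpha$, and $u\in\bbP_\beta$ extends
$p\res\beta$, then
\[
u\wedge p=(F_u\cup(F_p\res[\beta,\alpha)),\,A_u\cup A_p)
\]
is clearly a condition extending $u$ and $p$. So $\bbP_\beta$ is a complete
suborder of $\bbP_\alpha$. We write $G_\alpha$ for the $\bbP_\alpha$-generic
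filter.

\begin{lemma}\label{ext}
Let $p\in\bbP_\alpha$.
\begin{enumerate}
\item Let $A$ be a side condition on $\alpha$. Suppose $F_p(\gamma)<\delta$
whenever $\gamma\in\dom(F_p)$ and $\gamma\in A(\delta)\setminus A_p(\delta)$.
Then there is $q\leq p$ with $A\sub A_q$.
\item For every $\gamma<\alpha$ there is $q\leq p$ with $\gamma\in\dom(F_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $\alpha$. If $F_p=\emptyset$, take
$q=(\emptyset,A_p\cup A)$. Otherwise let $\gamma=\max\dom(F_p)$. By induction
there is $u\leq p\res\gamma$ in $\bbP_\gamma$ with
$A(\delta)\cap\gamma\sub A_u(\delta)$ for all $\delta$. By the definition of
marking we may assume that, for some $\nu$, the condition $u$ forces that
$\nu$ extends $F_p(\gamma)$ and lies in $\dot Q_{\gamma,\delta}$ whenever
$\gamma\in A(\delta)\setminus A_p(\delta)$. Since the sets
$\dot Q_{\gamma,\delta}$ are open,
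$q=(F_u\cup\{(\gamma,\nu)\},A_u\cup A_p\cup A)$ is as required.

For (2), suppose $\gamma\notin\dom(F_p)$. Applying the definition of marking
to the condition $0$, find $u\leq p\res\gamma$ and $\nu$ such that $u$ forces
$\nu$ to be a condition lying in $\dot Q_{\gamma,\delta}$ whenever
$\gamma\in A_p(\delta)$. Then add $(\gamma,\nu)$ to $F_{u\wedge p}$.
\end{proof}

By (2) and the openness of the sets $\dot Q_{\gamma,\delta}$, the values
$F_p(\gamma)$, for $p\in G_\kappa$, generate a $\bbQ_\gamma$-generic filter
over $\V[G_\gamma]$.

\begin{lemma}\label{cc}
Each $\bbP_\alpha$ is $\aleph_2$-Knaster in $\V$, and
$\bbA\ast\dot\bbP_\kappa$ is $\aleph_2$-Knaster in $\V_0$.
\end{lemma}

\begin{proof}
Let $\supp(p)$ be the countable set $\dom(F_p)\cup\bigcup_\delta A_p(\delta)$.
Say that $p$ and $q$ are \emph{aligned} if, for $R=\supp(p)\cap\supp(q)$, we
have $F_p\res R=F_q\res R$ and $A_p(\delta)\cap R=A_q(\delta)\cap R$ for all
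$\delta$. In that case $(F_p\cup F_q,A_p\cup A_q)$ is a common extension, by
induction on its restrictions, since it creates no new instance of clause (3).
By $\CH$ and the $\Delta$-system lemma, any $\aleph_2$ conditions include
$\aleph_2$ pairwise aligned ones.

As $\bbA$ is $\sigma$-closed, the conditions $(a,\check p)$ with $p\in\V_0$
are dense in $\bbA\ast\dot\bbP_\kappa$. Given $\aleph_2$ of these, we may
assume that they have the same first coordinate, and then run the same
argument in $\V_0$.
\end{proof}

In $\V[G_\alpha]$, say that $\delta$ \emph{marks} a set $a\sub\alpha$ if
$a\sub A_p(\delta)$ for some $p\in G_\alpha$. For a filtration $\vec Z$
consisting of subsets of $\alpha$, let
$T(\vec Z)=\{\delta:\delta\text{ marks }Z_\delta\}$. Let $\cG_\alpha$ consist
of the subsets of $\omega_1$ in $\V[G_\alpha]$ which contain
$S\cap T(\vec Z)$ for some such $\vec Z$ and some $S\in\cF$. Taking pointwise
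unions of filtrations, we see that $\cG_\alpha$ is closed under finite
intersections.

\begin{definition}
The iteration is \emph{sound} if, for every $\gamma<\kappa$, $\bbP_\gamma$
forces that $\Gen(D)\in\cG_\gamma$ for all dense $D\sub\dot\bbQ_\gamma$.
\end{definition}

For the rest of this subsection we assume that the iteration is sound. We come
to the main lemma.

\begin{lemma}\label{proper}
Let $N$ be a good model containing the iteration, and let $\delta=\delta_N$.
If $\alpha\in N\cap(\kappa+1)$, $p\in\bbP_\alpha$, and
$N\cap\alpha\sub A_p(\delta)$, then $p$ is $(N,\bbP_\alpha)$-generic.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. Let $D\in N$
be open dense and let $q\leq p$ be in $D$. We must find $r\in D\cap N$
compatible with $q$.

Suppose first that $\alpha=\gamma+1$. We may assume $\gamma\in\dom(F_q)$. Let
$G$ be $\bbP_\gamma$-generic with $q\res\gamma\in G$. By the induction
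hypothesis, $N[G]\cap\V=N$. The set
\[
D'=\{F_r(\gamma): r\in D,\ \gamma\in\dom(F_r),\ r\res\gamma\in G\}
\]
belongs to $N[G]$. It is dense in $\bbQ_\gamma$, since
$(F_u\cup\{(\gamma,\nu)\},A_u)$ is a condition whenever $u\in\bbP_\gamma$
forces $\nu\in\dot\bbQ_\gamma$. By soundness there are $S\in\cF$ and $\vec Z$,
both in $N$, with $S\cap T(\vec Z)\sub\Gen(D')$. Now $\delta\in S$ because $N$
is good, and $\delta\in T(\vec Z)$ because
$Z_\delta\sub N\cap\gamma\sub A_q(\delta)$. So $\delta\in\Gen(D')$.

Since $F_q(\gamma)\in Q_{\gamma,\delta}$, it is compatible with a member of
$D'\cap\delta$. By elementarity, this member is $F_r(\gamma)$ for some
$r\in D\cap N$ with $r\res\gamma\in G$. Take $u\in G$ below $q\res\gamma$ and
$r\res\gamma$ forcing some $\nu$ to extend both $F_q(\gamma)$ and
$F_r(\gamma)$. Then $(F_u\cup\{(\gamma,\nu)\},A_u\cup A_q\cup A_r)$ extends
$q$ and $r$.

Now suppose that $\alpha$ is a limit ordinal. Let $\eta=\sup(N\cap\alpha)$ and
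pick $\beta\in N\cap\alpha$ with $\dom(F_q)\cap\eta\sub\beta$. Let $G$ be
$\bbP_\beta$-generic with $q\res\beta\in G$. Again $N[G]\cap\V=N$. Put
\[
R=\{r\in D:r\res\beta\in G\},\qquad x_r=\dom(F_r)\setminus\beta,\qquad
a=\bigcup_{\varepsilon<\delta}A_q(\varepsilon).
\]
Since $g\in N$, we have $h_\varepsilon<\delta$ for all $\varepsilon<\delta$.
As $\delta$ is indecomposable, it follows that $\otp(a)<\delta$.

\begin{claim}
There is $r\in R\cap N$ with $x_r\cap a=\emptyset$.
\end{claim}

\begin{proof}
Note that $R\in N[G]$. If $x_r=\emptyset$ for some $r\in R$, we are done by
elementarity. Otherwise $x_q$ is a nonempty subset of $[\eta,\alpha)$. Then
$N[G]\cap\alpha$ is bounded in $\alpha$, so $\alpha$ has uncountable
cofinality in $\V[G]$. For every $\xi\in N\cap\alpha$, the condition $q$
witnesses that some $r\in R$ has $\min x_r>\xi$. By elementarity this holds
for every $\xi<\alpha$. Hence $N[G]$ contains a sequence
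$\langle r_j:j<\omega_1\rangle$ of members of $R$ with
$\max x_{r_i}<\min x_{r_j}$ whenever $i<j$. Since $\otp(a)<\delta$, there is
$j<\delta$ such that $x_{r_j}\cap a=\emptyset$, and $r_j\in N[G]\cap\V=N$.
\end{proof}

Fix such an $r$. As $r\in N$, we have $r\in\bbP_\eta$, and all values of $F_r$
are below $\delta$. Take $u\in G$ below $q\res\beta$ and $r\res\beta$, and let
$r'=u\wedge r\in\bbP_\eta$. Suppose $\gamma\in\dom(F_{r'})$ and
$\gamma\in A_q(\varepsilon)\setminus A_{r'}(\varepsilon)$. Then
$\gamma\geq\beta$, so $\gamma\in x_r$ and $\gamma\notin a$. Hence
$\varepsilon\geq\delta>F_{r'}(\gamma)$. By Lemma \ref{ext} there is therefore
$r''\leq r'$ in $\bbP_\eta$ with $A_{q\res\eta}\sub A_{r''}$. Since
$\dom(F_q)\cap\eta\sub\beta$, we have $r''\leq q\res\eta$. So $r''\wedge q$
extends both $q$ and $r$.
\end{proof}

\begin{corollary}\label{cor-proper}
$\bbA\ast\dot\bbP_\kappa$ is proper in $\V_0$.
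\end{corollary}

\begin{proof}
Let $N_0\prec\cH(\chi)$ be countable and contain $\kappa$, a name for the
iteration, and a condition $(a,\dot p)$. By Lemma \ref{prep}, some
$(N_0,\bbA)$-generic extension of $a$ forces $N=N_0[g]$ to be good. The values
of $F_p$ are below $\delta_N$, so Lemma \ref{ext} gives $q\leq p$ with
$N\cap\kappa\sub A_q(\delta_N)$. By Lemma \ref{proper}, $q$ is
$(N,\bbP_\kappa)$-generic.
\end{proof}

The next lemma lets us pass from the final model to an intermediate one.

\begin{lemma}\label{filters}
Let $\alpha<\kappa$.
\begin{enumerate}
\item Every club of $\omega_1$ in $\V[G_\kappa]$ belongs to $\cG_\kappa$.
\item $\cG_\kappa\cap\V[G_\alpha]\sub\cG_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\dot C$ be a name for a club. Take a chain as in Remark
\ref{chain} whose models contain $\dot C$ and the iteration. Let $S\in\cF$ be
the set given by that remark, and let $Z_\delta=N_\delta\cap\kappa$. If
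$\delta\in S\cap T(\vec Z)$, then $G_\kappa$ contains an
$(N_\delta,\bbP_\kappa)$-generic condition by Lemma \ref{proper}, and so
$\delta\in C$.

For (2), let $\dot B$ be a $\bbP_\alpha$-name and suppose $p\in G_\kappa$
forces $S\cap T(\vec Z)\sub\dot B$. Shrinking $S$ within $\cF$, we may assume
that $S\sub S(\vec Z)$ and that all values of $F_p$ are below $\min S$. It is
enough to show that $\delta\in B$ whenever $\delta\in S$ marks
$Z_\delta\cap\alpha$. If this fails for $\delta$, take $u\in G_\alpha$ below
$p\res\alpha$ which forces $\delta\notin\dot B$ and satisfies
$Z_\delta\cap\alpha\sub A_u(\delta)$. By Lemma \ref{ext} there is
$q\leq u\wedge p$ with $Z_\delta\sub A_q(\delta)$. Then $q$ forces
$\delta\in\dot B$, a contradiction.
\end{proof}

\subsection{Proving Theorem \ref{thm1}}\label{bookkeeping}

By $\GCH$, fix $\phi:\kappa\to\cH(\kappa)$ in $\V$ taking every value
cofinally often. We choose the iterand at stage $\alpha$ in $\V[G_\alpha]$.
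Suppose $\phi(\alpha)$ is a $\bbP_\alpha$-name whose value codes a poset on
$\omega_1$ together with a marking, and that $\Gen(D)\in\cG_\alpha$ for every
dense subset $D$ of this poset. Then we use this poset and this marking.
Otherwise we use the trivial poset $\{0\}$, with $Q_\delta=\{0\}$ for all
$\delta$.

The iteration is sound by definition, so $\bbA\ast\dot\bbP_\kappa$ is proper
and $\aleph_2$-Knaster. By Lemma \ref{cc} and the regularity of $\kappa$,
every subset of $\omega_1$ in $\V[G_\kappa]$ has a name in $\cH(\kappa)$ which
is a $\bbP_\alpha$-name for all large enough $\alpha<\kappa$. In particular
$2^{\aleph_1}\leq\kappa$ holds there.

In $\V[G_\kappa]$, let $\bbQ$ be uniformly proper, fix a marking witnessing
this, and let $\mathcal D$ be a family of fewer than $\kappa$ dense sets.
Choose $\alpha<\kappa$ such that $\mathcal D\sub\V[G_\alpha]$ and
$\phi(\alpha)$ is a $\bbP_\alpha$-name for a code of $\bbQ$ and its marking.
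If $D\in\V[G_\alpha]$ is dense, then $\Gen(D)$ belongs to $\V[G_\alpha]$ and
contains a club in $\V[G_\kappa]$. By Lemma \ref{filters},
$\Gen(D)\in\cG_\alpha$. Hence $\bbQ_\alpha=\bbQ$, and the filter added at
stage $\alpha$ meets every member of $\mathcal D$.

Applying the forcing axiom to Cohen forcing gives $2^{\aleph_0}\geq\kappa$.
This proves (1) and (2) of Theorem \ref{thm1}. $\MA_{\aleph_1}$ follows, as it
is equivalent to its restriction to posets of size at most $\aleph_1$. For
$\lnot\WCG$ see Corollary \ref{final}.

\section{$\lnot\mho_2$ with large continuum}\label{sec2}

\subsection{Proving Theorem \ref{thm2}}

We repeat the construction, building at the same time ultrafilter sequences
$\vec U^\alpha\in\V[G_\alpha]$, for $\alpha<\kappa$. For every $\delta\in\Lim$
we require the following.
\begin{enumerate}
\item[(a)] $\ell_\delta\in U^0_\delta$, and
$U^\beta_\delta\sub U^\alpha_\delta$ for $\beta<\alpha$.
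\item[(b)] Suppose $\delta$ marks $a\sub\alpha$, and
$\langle a_\varepsilon:\varepsilon<\delta\rangle\in\V$ is such that each
$a_\varepsilon$ is an $\varepsilon$-small subset of $a$. Then
$\{\varepsilon<\delta:\varepsilon\text{ marks }a_\varepsilon\}\in
U^\alpha_\delta$.
\end{enumerate}
There is one change in the choice of iterands: the marked poset given by
$\phi(\alpha)$ is now used only if it also satisfies (U2) for
$\vec U^\alpha$. The trivial poset satisfies (U2) as well.

For $\alpha=0$, clause (b) is trivial and any ultrafilter sequence with
$\ell_\delta\in U^0_\delta$ will do.

\begin{lemma}
Let $0<\alpha<\kappa$, and suppose the construction has been carried out below
$\alpha$. Then in $\V[G_\alpha]$ there is $\vec U^\alpha$ satisfying
\textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Fix $\delta\in\Lim$. We need the finite intersection property for the sets
required by (a) and (b). The sets in (b) are closed under finite
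intersections, as we may take unions of the sets $a$ and of the sets
$a_\varepsilon$. So, by density, it suffices to consider the following
situation: $p\in\bbP_\alpha$, each $a_\varepsilon$ is an $\varepsilon$-small
subset of $A_p(\delta)$, $\beta<\alpha$, and $p\res\beta$ forces
$\dot B\in\dot U^\beta_\delta$. We must find $\varepsilon<\delta$ and
$q\leq p$ such that $a_\varepsilon\sub A_q(\varepsilon)$ and $q$ forces
$\varepsilon\in\dot B$.

Increasing $\beta$, we may assume that $\dom(F_p)\sub\beta+1$. Let $G$ be
$\bbP_\beta$-generic with $p\res\beta\in G$. In $\V[G]$, the following hold
for $U^\beta_\delta$-almost all $\varepsilon$.
\begin{itemize}
\item $\varepsilon\in B$.
\item $\varepsilon$ marks $a_\varepsilon\cap\beta$. This is (b) at stage
$\beta$.
\item If $\beta\in\dom(F_p)\cap A_p(\delta)$, then $F_p(\beta)$ has an
extension $\nu\in Q_{\beta,\varepsilon}$. This is (U2), since in that case
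$F_p(\beta)\in Q_{\beta,\delta}$.
\end{itemize}
Fix such an $\varepsilon$, and $\nu$ if the third item applies. Take $u\in G$
below $p\res\beta$ which forces these facts and satisfies
$a_\varepsilon\cap\beta\sub A_u(\varepsilon)$. Obtain $q$ from $u\wedge p$ by
adding $a_\varepsilon$ to the side condition at $\varepsilon$ and, if the
third item applies, replacing $F_p(\beta)$ by $\nu$. The only possible new
instance of clause (3) is at the coordinate $\beta$, and it holds by the
choice of $\nu$.
\end{proof}

The iteration is still sound, so Lemmas \ref{cc} and \ref{filters} and
Corollary \ref{cor-proper} apply. Every subset of $\omega_1$ in
$\V[G_\kappa]$ appears at some stage below $\kappa$. Hence
$U_\delta=\bigcup_{\alpha<\kappa}U^\alpha_\delta$ defines an ultrafilter
sequence $\vec U$ of $\V[G_\kappa]$.

\begin{lemma}\label{reflect}
If $B\in\cG_\kappa$, then
$\{\delta\in\Lim:B\cap\delta\in U_\delta\}\in\cG_\kappa$.
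\end{lemma}

\begin{proof}
Let $S\cap T(\vec Z)\sub B$, where $S\in\cF$ and, without loss of generality,
$S\sub S(\vec Z)$. Choose $\alpha<\kappa$ containing every $Z_\delta$. Since
$S^*\in\cF$, it is enough to show that $B\cap\delta\in U_\delta$ for
$\delta\in S^*\cap T(\vec Z)$.

By (a), $S\cap\delta\in U_\delta$. Apply (b) at stage $\alpha$ with
$a=Z_\delta$, letting $a_\varepsilon=Z_\varepsilon$ for $\varepsilon\in S$ and
$a_\varepsilon=\emptyset$ otherwise. We get
$S\cap T(\vec Z)\cap\delta\in U_\delta$, as required.
\end{proof}

Now let $\bbQ\in\V[G_\kappa]$ be ultrafilter-proper, and fix a marking
satisfying (U1) and (U2) for $\vec U$. By Lemmas \ref{filters}(1) and
\ref{reflect}, (U1) implies that $\Gen(D)\in\cG_\kappa$ for every dense $D$.
Given fewer than $\kappa$ dense sets, choose $\alpha$ as in Subsection
\ref{bookkeeping}. By Lemma \ref{filters}(2), $\Gen(D)\in\cG_\alpha$ for every
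dense $D\in\V[G_\alpha]$. Also, (U2) holds for $\vec U^\alpha$, because
$U^\alpha_\delta=U_\delta\cap\V[G_\alpha]$. So $\bbQ_\alpha=\bbQ$, and the
forcing axiom follows. The cardinal arithmetic and $\MA_{\aleph_1}$ are
obtained as before. For $\lnot\mho_2$ see Corollary \ref{final}.

\subsection{Some applications}\label{applications}

Suppose that for each $\delta\in\Lim$ we are given a nonempty finite family
$\cO_\delta$ of subsets of $\delta$ which are open in the order topology. Let
$\bbQ_\cO$ consist of the pairs $(x,w)$ such that:
\begin{enumerate}
\item $x$ is a finite set of pairwise disjoint intervals
$[\beta,\gamma]\sub\omega_1$; we write $L(x)$ for the set of their left
endpoints that lie in $\Lim$;
\item $w$ assigns to each $\delta\in L(x)$ a pair $(O,\xi)$, with
$O\in\cO_\delta$ and $\xi<\delta$, such that $L(x)\cap(\xi,\delta)\sub O$.
\end{enumerate}
The order is reverse inclusion in both coordinates.

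An ordinal $\gamma$ not covered by $x$ can be covered by adding an interval
$[\beta,\gamma]$, where $\beta$ is $0$ or the successor of the largest covered
ordinal below $\gamma$. So a filter meeting $\aleph_1$ suitable dense sets
partitions $\omega_1$ into closed intervals. The left endpoints that lie in
$\Lim$ then form a club $C$ such that
\begin{equation}\tag{$*$}
\text{for each $\delta\in C$, a tail of $C\cap\delta$ lies in a member of
$\cO_\delta$.}
\end{equation}

Identify $\bbQ_\cO$ with a poset on $\omega_1$. Let $E\sub\Lim$ be a club such
that, for $\delta\in E$, the conditions with index below $\delta$ are exactly
those whose intervals are contained in $\delta$. Choose $O_\delta\in\cO_\delta$
for each $\delta$. For $\delta\in E$, let $Q_\delta$ consist of the conditions
$(x,w)$ such that $\delta\in L(x)$ and $w(\delta)=(O_\delta,\xi)$ for some
$\xi$. For $\delta\notin E$ let $Q_\delta=\bbQ_\cO$. This is a marking: we can
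add the intervals $[\delta,\delta]$, for $\delta\in s\cap E$, in increasing
order, each time taking $\xi$ above the earlier intervals.

\begin{lemma}\label{intervals}
\leavevmode
\begin{enumerate}
\item For every dense $D\sub\bbQ_\cO$ there is a club $C_D\sub E$, not
depending on the choice of the sets $O_\delta$, such that $\delta\in\Gen(D)$
whenever $\delta\in E$ and $C_D\cap O_\delta$ is cofinal in $\delta$.
\item If $\delta\in\Lim$ and $\nu\in Q_\delta$, then $\nu$ has an extension in
$Q_\varepsilon$ for all $\varepsilon\in O_\delta$ above some $\zeta<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\in E$ and $\nu=(x,w)\in Q_\delta$. Write $\nu^-$ for the part of
$\nu$ below $\delta$; all other intervals of $\nu$ start at or above $\delta$.
If $\delta'\in L(x)$ is above $\delta$ and $w(\delta')=(O,\xi)$ with
$\xi<\delta$, then $\delta$ belongs to the open set $O$. So we may pick
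$\zeta<\delta$, above all intervals of $\nu^-$, such that
$(\zeta,\delta)\sub O$ for each of these finitely many sets $O$. Let
$W_\nu=O_\delta\cap(\zeta,\delta)$. We have the following directly from the
definition of $\bbQ_\cO$:
\begin{quote}
If $\mu$ extends $\nu^-$ and all its new intervals are contained in $W_\nu$,
then the union of $\mu$ and $\nu$ is a condition.
\end{quote}

For (1), let $C_D\sub E$ be a club of ordinals of the form $\delta_M$, where
$M\prec\cH(\omega_2)$ is countable and contains $D$ and $\bbQ_\cO$ with its
enumeration. Suppose $\delta\in E$, $C_D\cap O_\delta$ is cofinal in $\delta$,
and $\nu\in Q_\delta$. We may assume $\nu\in D$. Pick such an $M$ with
$\delta_M\in C_D\cap W_\nu$. As $W_\nu$ is open, there is $\zeta'<\delta_M$
with $(\zeta',\delta_M)\sub W_\nu$. Now $\nu^-\in M$, and $\nu$ is an
extension of $\nu^-$ in $D$ whose new intervals lie above $\zeta'$. By
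elementarity there is such an extension $\mu$ in $M$. Its new intervals are
contained in $W_\nu$, so $\mu\in D\cap\delta$ is compatible with $\nu$.

For (2), there is nothing to prove for $\varepsilon\notin E$. This settles the
case $\delta\notin E$, since $E\cap\delta$ is then bounded in $\delta$. If
$\delta\in E$ and $\varepsilon\in W_\nu\cap E$, add to $\nu$ the interval
$[\varepsilon,\varepsilon]$ with the pair $(O_\varepsilon,\zeta)$.
\end{proof}

\begin{corollary}\label{final}
\leavevmode
\begin{enumerate}
\item $\FA(\text{uniformly proper})_{<\aleph_2}$ implies $\lnot\WCG$.
\item $\FA(\text{ultrafilter-proper})_{<\aleph_2}$ implies $\lnot\mho_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), given a ladder system $\langle c_\delta:\delta\in\Lim\rangle$, let
$\cO_\delta=\{\delta\setminus c_\delta\}$. If $\delta$ is a limit of limit
points of $C_D$, then $C_D\setminus c_\delta$ is cofinal in $\delta$. So
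$\bbQ_\cO$ is uniformly proper by Lemma \ref{intervals}(1). A club satisfying
$(*)$ has finite intersection with every $c_\delta$.

For (2), given continuous functions $f_\delta:\delta\to2$, let
$\cO_\delta=\{f_\delta^{-1}(0),f_\delta^{-1}(1)\}$. Let $N\prec\cH(\chi)$ be
countable and contain all relevant objects, and let $\delta=\delta_N$. One of
the two members of $\cO_\delta$ meets every club in $N$ cofinally in $\delta$.
If we take it as $O_\delta$, then all members of $Q_\delta$ are
$(N,\bbQ_\cO)$-generic by Lemma \ref{intervals}(1). So $\bbQ_\cO$ is proper.

Given an ultrafilter sequence $\vec U$, choose instead
$O_\delta\in\cO_\delta\cap U_\delta$ for all $\delta$. The two parts of Lemma
\ref{intervals} then give (U1) and (U2). So $\bbQ_\cO$ is ultrafilter-proper,
and a club satisfying $(*)$ is as required.
\end{proof}

This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

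\begin{remark}
The model of Theorem \ref{thm2} does not satisfy $\PFA(\omega_1)$. By Lemma
\ref{ext} and density, all members of $\cG_\kappa$ are nonempty. So, by Lemmas
\ref{filters} and \ref{reflect}, for every club $C$ there is $\delta$ with
$C\cap\ell_\delta\in U_\delta$. The ladders $\ell_\delta$ therefore witness
$\WCG$.
\end{remark}

\section{The Asper\'o--Golshani forcing collapses $\omega_1$}\label{sec3}

In this section we prove Proposition \ref{collapse}, and $\bbP_\alpha$,
$\dot\bbQ_\alpha$ and $\phi$ denote the objects of \cite[Section 1]{AG}. We
need the following features of their definition.

\begin{enumerate}
\item[(i)] A condition is a pair $(F,\Delta)$. Here $F$ is a finite partial
function from $\kappa$ to $\omega_1$, and $\Delta$ is a set of pairs
$(N,\rho)$, where $\rho\in N$ and $N$ is the trace on $\cH(\kappa)$ of a
countable elementary submodel containing the book-keeping function $\phi$. A
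stronger condition may enlarge $\Delta$ and $\dom(F)$, and may strengthen
$F(\alpha)$ in $\dot\bbQ_\alpha$.

\item[(ii)] When $\phi(\alpha)$ is an $\omega_1$-sequence of antichains coding
a name for a poset on $\omega_1$, a set $\mathcal U^\alpha\sub\alpha$ is
generated from the ordinals occurring in the members of these antichains. It
determines a suborder $\bbP_\alpha\res\mathcal U^\alpha$ of $\bbP_\alpha$.

\item[(iii)] The poset $\bbQ$ so named is used as $\dot\bbQ_\alpha$ provided
it is forced to pass a test in the extension $\V[G_0]$ by
$\bbP_\alpha\res\mathcal U^\alpha$. The test asks that, for certain models $N$
from a club in $\V$, every condition in $N[G_0]$ have an
$(N[G_0],\bbQ)$-generic extension.

\item[(iv)] The only requirement on a value $F(\alpha)$ is that it be forced
to be $(N[G_0],\dot\bbQ_\alpha)$-generic whenever $(N,\alpha+1)\in\Delta$.
\end{enumerate}

\begin{lemma}\label{allccc}
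For every c.c.c.\ poset $\bbQ$ on $\omega_1$ in the ground model $\V$, the
forcing $\bbP_\kappa$ adds a $\bbQ$-generic filter over $\V$.
\end{lemma}

\begin{proof}
The canonical name for $\bbQ$ is coded by a sequence of antichains each of
which is $\emptyset$ or $\{(\emptyset,\emptyset)\}$. Choose $\alpha$ such that
$\phi(\alpha)$ is this sequence. Then $\mathcal U^\alpha=\emptyset$, so
$\bbP_\alpha\res\mathcal U^\alpha$ is trivial and $\V[G_0]=\V$. Since $\bbQ$
is c.c.c.\ in $\V$, it passes the test in (iii), and $\dot\bbQ_\alpha$ names
$\bbQ$.

If $(N,\alpha+1)\in\Delta$, then $\phi(\alpha)\in N$ and hence $\bbQ\in N$. So
every condition of $\bbQ$ is $(N,\bbQ)$-generic, and (iv) is vacuous at
$\alpha$. Given any $(F,\Delta)\in\bbP_\kappa$ and any dense $D\sub\bbQ$ in
$\V$, we may therefore define or strengthen $F(\alpha)$ so that it lies in
$D$, leaving everything else unchanged. The requirements at later coordinates
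remain forced, since we have only strengthened the condition. By density, the
values $F(\alpha)$ taken in the generic filter generate a $\bbQ$-generic
filter over $\V$.
\end{proof}

We use the following theorem of Galvin.

\begin{lemma}[\cite{G}]
Assume $\CH$. There is $c:[\omega_1]^2\to2$ such that, for every $i<2$, every
uncountable family of pairwise disjoint finite subsets of $\omega_1$ has
distinct members $a$ and $b$ with $c(\{\xi,\eta\})=i$ for all $\xi\in a$ and
$\eta\in b$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{collapse}]
For $i<2$, let $\bbQ^i$ be the set of finite partial functions
$t:\omega_1\to\omega$ such that $c(\{\xi,\eta\})=i$ whenever $\xi\neq\eta$ and
$t(\xi)=t(\eta)$, ordered by reverse inclusion. This poset has size
$\aleph_1$. It is c.c.c.: given uncountably many conditions, thin them out so
that their domains form a $\Delta$-system on whose root they agree, and apply
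the property of $c$ to the parts of the domains outside the root.

By Lemma \ref{allccc}, $\bbP_\kappa$ adds generic functions
$t_0,t_1:\omega_1^{\V}\to\omega$ for both posets. If $\xi\neq\eta$ had the
same image under $t_0$ and also under $t_1$, then $c(\{\xi,\eta\})$ would be
both $0$ and $1$. So $\xi\mapsto(t_0(\xi),t_1(\xi))$ is an injection of
$\omega_1^{\V}$ into $\omega\times\omega$.
\end{proof}

\begin{remark}
The gap in \cite{AG} is in the successor step of the properness lemma. There a
value $\nu^*$ is obtained from a condition $r$, in the given dense set, whose
restriction to $\mathcal U^{\alpha_0}$ lies in $G_0$. It is then inferred that
$r$ can be chosen with its whole restriction to $\alpha_0$ in the
$\bbP_{\alpha_0}$-generic filter. But these restrictions need not be predense
in $\bbP_{\alpha_0}/G_0$. An iterand which is proper in $\V[G_0]$ may have
lost its properness at a coordinate outside $\mathcal U^{\alpha_0}$, as
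happens above to whichever of $\bbQ^0$ and $\bbQ^1$ comes second.

The constructions in Sections 2 and 3 of \cite{AG} admit the same two
iterands, and their additional symmetry clause is vacuous for posets on
$\omega_1$. So they collapse $\omega_1$ as well.
\end{remark}

\end{document}
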